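\documentclass[reqno, 12pt, oneside]{amsart}
\usepackage{amssymb, mathtools, bm}
\usepackage[left=3cm, right=3cm, top=2.7cm, bottom=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sign}{\operatorname{Sign}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the GLSM Wall-Crossing Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the wall-crossing formula of Tian and Xu for the perturbed gauged Witten equation. We show that every soliton is a BPS soliton, and we replace the gluing construction by the stability of the degree of a Fredholm section.
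\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten's gauged linear $\sigma$-model (GLSM) \cite{Witten} exhibits the Gromov--Witten theory of a hypersurface and the Landau--Ginzburg theory of its equation as two phases of one theory. Its narrow states can be treated algebraically (see for example \cite{FJR_GLSM}). In the analytic approach to the broad states, one perturbs the superpotential to a Morse function and counts solutions of an elliptic equation. These counts jump when two critical values acquire the same imaginary part, so the invariance of the correlation functions rests on a formula for the jump.

For Landau--Ginzburg models this formula is the quantum Picard--Lefschetz theorem of Fan--Jarvis--Ruan \cite{FJR}. For the GLSM with a superpotential of Lagrange multiplier type, Tian and Xu proved compactness in \cite{TX1}, defined the correlation functions in \cite{TX2, TX3}, and proved the wall-crossing formula in \cite{TX4}. Their proof, the only one we know of, builds a virtual orbifold atlas on a compactified moduli space. It requires gluing charts at BPS and at non-BPS soliton solutions, auxiliary gauge fields on solitons, uniformly bounded right inverses, and coordinate changes between the charts. The proof given here needs none of these.

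\subsection{Main result}

We work under the standing hypotheses of \cite[Section 2]{TX1}, as does \cite{TX4}. In particular, $X$ is a symplectically aspherical K\"ahler manifold with a ${\mb C}^*$-action, and $Q: X \to {\mb C}$ is holomorphic, homogeneous of degree $r$, and has one critical point. The superpotential on $\tilde X = {\mb C} \times X$ is $W = \mathsf{p} Q$, where $\mathsf p$ is the coordinate on ${\mb C}$. At a broad marking with monodromy $\gamma \in {\mb Z}_r$, it is replaced by a $\gamma$-invariant holomorphic perturbation $W - a \mathsf{p} + F$. The perturbation is {\bf regular} if its restriction to the fixed locus $\tilde X_\gamma$ is Morse. It is {\bf strongly regular} if moreover the critical values of this restriction have distinct imaginary parts. By a critical point we always mean one in the fixed locus.

\begin{thm}[Tian--Xu \cite{TX4}]\label{thm11}
Let $\Sigma$ be a rigidified $r$-spin curve whose broad markings are $z^*, z_1, \ldots, z_b$. Fix a curve class, strongly regular perturbations $W_1, \ldots, W_b$ at $z_1, \ldots, z_b$, and critical points $\underline\kappa = (\kappa_1, \ldots, \kappa_b)$ of these. Let $\tilde W = (W_\iota)_{\iota_- \leq \iota \leq \iota_+}$ be a smooth path of regular perturbations at $z^*$ which is strongly regular except at one interior value $\iota_0$. Suppose that exactly one pair $(\upsilon_\iota, \kappa_\iota)$ of paths of critical points has $W_{\iota_0}(\upsilon_{\iota_0}) - W_{\iota_0}(\kappa_{\iota_0}) \in (0, \infty)$, and that
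\begin{equation}\label{eqn11}
\alpha := \frac{d}{d\iota}\Big|_{\iota = \iota_0} \im \big[ W_\iota(\upsilon_\iota) - W_\iota(\kappa_\iota) \big] \neq 0.
\end{equation}
Let $(-1)^{\tilde W}$ be the sign of $\alpha$. Then the virtual cardinalities of the moduli spaces of the gauged Witten equation satisfy
\[
\# {\mc M}(\kappa_{\iota_+}, \underline\kappa) - \# {\mc M}(\kappa_{\iota_-}, \underline\kappa) = - (-1)^{\tilde W}\, \# {\mc N}(\upsilon_{\iota_0}, \kappa_{\iota_0}) \cdot \# {\mc M}(\upsilon_{\iota_-}, \underline\kappa),
\]
where $\# {\mc N}(\upsilon_{\iota_0}, \kappa_{\iota_0})$ is the algebraic count of BPS solitons from $\upsilon_{\iota_0}$ to $\kappa_{\iota_0}$.
\end{thm}

We sign solitons as in \cite[Subsection 6.4]{TX4}, and the result agrees with \cite[Theorem 3.3]{TX4}. The leading minus sign is absent from \cite[Theorem 1.1]{TX4}; that form corresponds to the opposite convention for the sign of a soliton.

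The proof has two ingredients. The first is that non-BPS solitons, which are the source of the orbifold charts in \cite{TX4}, do not exist.

\begin{thm}\label{thm12}
For a regular perturbation, every soliton is a BPS soliton.
\end{thm}

A linear version of the same argument makes the smallness assumption of \cite[Lemma 4.12]{TX4} unnecessary. The second ingredient is a way to count the end of the one-parameter moduli space without describing it. We cut the moduli space where the emerging soliton is at distance $4T$, and we add an invertible linear equation. After a change of variables, the resulting Fredholm section lives on the Banach manifold of broken configurations. In Sobolev norms with {\it linear} weights it is within $O(1/T)$ of the section defining broken solutions. Hence the two have the same degree.

From the work of Tian and Xu we take the definition of the counts, with their Fredholm setting and orientations, and the compactness theorem of \cite{TX1}. These are also the inputs of \cite{TX4}, and they are stated in Section \ref{section3}. The cobordism strategy is that of \cite{Floer, FJR, TX4}, and the homotopy of the parameter $\delta$ in Subsection \ref{subsection43} is from \cite[Section 3]{TX4}. Our change of variables is the rotation used for excision in index theory. It was applied to nonlinear gluing by Bauer \cite{Bauer}, and it is a variant of the gluing and anti-gluing of Hofer--Wysocki--Zehnder \cite{HWZ}. Theorem \ref{thm12} is proved by an integration by parts of a kind familiar for this equation \cite{FJR, GMW}, although we have not seen its conclusion stated.

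Section \ref{section2} contains the degree theory. Section \ref{section3} describes the setting and reduces Theorem \ref{thm11} to two propositions. The first is proved in Section \ref{section4}, together with Theorem \ref{thm12}, and the second in Section \ref{section5}.

\section{Euler Numbers of Fredholm Sections}\label{section2}

The material of this section is standard; see \cite[Section 2]{Brussee} and \cite[Section 1]{Lu_Tian}.

\subsection{Definitions}

Let $D$ be a Fredholm operator of index zero. As in \cite{BF}, we view an orientation of $\det D$ as an assignment of signs to the invertible operators $D + K$ with $K$ of finite rank, such that two signs differ by the sign of $\det ((D+K)^{-1}(D+K'))$. For example, if $k$ spans the kernel and $k'$ the cokernel, then $k \otimes (k')^*$ is positive when $D + K$ is positive for the rank one operators $K$ with $Kk = k'$. An orientation passes to finite rank perturbations and to nearby operators. Signs multiply under direct sums, and an invertible operator is canonically oriented by declaring it positive.

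Let ${\mc F}$ be a smooth section of a Banach bundle ${\mc E} \to {\mc B}$, with zero set $Z$. We call ${\mc F}$ {\bf admissible} if $Z$ is compact and the linearizations along $Z$ are Fredholm of index zero and continuously oriented. An {\bf obstruction space} is a finite-dimensional space $\Lambda$ of smooth sections, defined near $Z$, which spans all cokernels along $Z$. In our applications one can take compactly supported sections pulled back from the target. Near $Z \times \{0\}$, the set
\[
U_\Lambda = \{ (y, e) \in {\mc B} \times \Lambda \mid {\mc F}(y) + e(y) = 0 \}
\]
is a manifold of dimension $\dim \Lambda$. Let $e$ be a small regular value of the projection $U_\Lambda \to \Lambda$. The {\bf Euler number} $\chi({\mc F})$ is the sum of the signs of the zeroes of ${\mc F} + e$ near $Z$. It is the local degree of the projection at $0$, so it is independent of $e$. Enlarging $\Lambda$ does not change the zeroes of ${\mc F} + e$, so it is independent of $\Lambda$.

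Let ${\mc F} = ({\mc F}_\iota)$ be a one-parameter family of oriented index zero sections, and let $f$ be a smooth real function on the union of their domains. The linearization of $({\mc F}, f)$ is a finite rank perturbation of $D{\mc F}_\iota \oplus {\rm id}_{\mb R}$, where ${\mb R}$ is the $\iota$-direction. We always orient it in this way.

\subsection{Properties}

\begin{lemma}\label{lemma21}\hfill
\begin{enumerate}
\item For admissible sections, $\chi({\mc F}_1 \times {\mc F}_2) = \chi({\mc F}_1) \chi({\mc F}_2)$.

\item Suppose that a smooth injective bundle map ${\mc E}' \to {\mc E}$ takes an admissible section ${\mc F}'$ to an admissible section ${\mc F}$, and identifies their zero sets, kernels, cokernels and orientations. Suppose that some obstruction space for ${\mc F}$ restricts to a space of smooth sections of ${\mc E}'$. Then $\chi({\mc F}') = \chi({\mc F})$.

\item Let ${\mc F} = ({\mc F}_\iota)_{\iota_- \leq \iota \leq \iota_+}$ and $f$ be as above, and let $Z$ be the zero set of ${\mc F}$. If $Z \cap \{ f \leq 0\}$ is compact and $f < 0$ on the part of $Z$ over $\iota_\pm$, then
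\[
\chi({\mc F}_{\iota_+}) - \chi({\mc F}_{\iota_-}) = - \chi({\mc F}, f).
\]
In particular, taking $f = -1$, the Euler number is invariant under homotopies with compact zero set.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use a product perturbation. In (2), the injective map $U'_\Lambda \to U_\Lambda$ has invertible derivative along $Z \times \{0\}$, so it identifies neighborhoods of this set. For (3), let $\Lambda$ span the cokernels of $D{\mc F}_\iota$ along $Z \cap \{f \leq 0\}$. For generic small $(e, \epsilon) \in \Lambda \times {\mb R}$, the nearby solutions of ${\mc F} + e = 0$, $f \leq \epsilon$ form a compact oriented one-manifold. Near a boundary point it is cut out by $k \leq 0$, where $k$ is $\iota - \iota_+$, $\iota_- - \iota$ or $f - \epsilon$, and the boundary sign is the sign of the linearization of $({\mc F} + e, k)$. Hence $\chi({\mc F}_{\iota_+}) - \chi({\mc F}_{\iota_-}) + \chi({\mc F}, f) = 0$.
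\end{proof}

The next lemma is a form of Rouch\'e's theorem.

\begin{lemma}\label{lemma22}
Let ${\mc P}$ be admissible with zero set $Z$. Let ${\mc P}_T$ be smooth sections over a fixed neighborhood of $Z$. Suppose that every point of $Z$ has a trivializing chart in which ${\mc P}_T \to {\mc P}$ uniformly in $C^1$ as $T \to \infty$. Then $Z$ has a neighborhood $U$ such that, for large $T$, the section ${\mc P}_T|_U$ is admissible when oriented by continuity, and $\chi({\mc P}_T|_U) = \chi({\mc P})$.
\end{lemma}

\begin{proof}
Put ${\mc H}_\lambda = (1-\lambda) {\mc P} + \lambda {\mc P}_T$ for $\lambda \in [0,1]$. Let $D$ be the linearization of ${\mc P}$ at a point of $Z$ and $\pi$ a projection onto its kernel, so that $\| \xi \| \leq c (\| D\xi \| + \| \pi \xi\|)$. On a small closed ball $B$ around this point, and for large $T$, the derivative of ${\mc H}_\lambda$ is as close to $D$ as we wish. Thus it is Fredholm of index zero, and
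\[
\| y - y' \| \leq 2c \big( \| {\mc H}_\lambda(y) - {\mc H}_\lambda(y') \| + \| \pi (y - y') \| \big), \qquad y, y' \in B.
\]
Hence ${\mc H}$ is proper on $[0,1] \times B$. Cover $Z$ by the interiors of finitely many such balls and let $U$ be their union. By properness, $\| {\mc P} \|$ has a positive lower bound on the part of each $B$ outside any given neighborhood of $Z$. So for large $T$, all zeroes of ${\mc H}_\lambda$ in these balls lie in that neighborhood. They therefore form a compact subset of $[0,1] \times U$, over which the orientation extends. Now apply homotopy invariance.
\end{proof}

\subsection{Virtual cardinalities}\label{subsection23}

When there is a broad marking, solutions have no automorphisms, and a moduli space for strongly regular perturbations is the zero set $Z$ of one admissible section ${\mc F}$. Its virtual cardinality equals $\chi({\mc F})$, for the following reason.

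The charts of \cite[Section 3]{TX3} are open subsets $U_I \subset U_{\Lambda_I}$, where $\Lambda_I = \bigoplus_{i \in I} \Lambda_i$ and each $\Lambda_i$ spans the cokernels along part of $Z$. The obstruction sections are $(y, e) \mapsto e$, and the coordinate changes are inclusions. The count is made after adding small perturbations $U_I \to \Lambda_I$, which are constructed inductively and extended to larger charts along tubular neighborhoods. Extend once more, to $U_\Lambda$ with $\Lambda = \bigoplus_i \Lambda_i$. Near $U_I$ the extension takes values in $\Lambda_I$, so a zero there has $e \in \Lambda_I$ and lies in $U_I$. Its sign is unchanged, since $e$ identifies the normal bundle of $U_I$ with $\Lambda/\Lambda_I$. These neighborhoods cover $Z \times \{0\}$, so a small perturbation has no other zeroes. Thus the count is the local degree of $U_\Lambda \to \Lambda$.

\section{The Wall-Crossing Formula}\label{section3}

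We take $\iota_0 = 0$ and write $\upsilon = \upsilon_0$, $\kappa = \kappa_0$. The monodromy at $z^*$ is $\gamma = e^{2\pi i m/r}$. We never alter a configuration near the other markings, broad or narrow, so we omit them from the notation.

\subsection{The equation on the cylindrical end}

Let $g$ be the K\"ahler metric of $\tilde X$. For $\delta \in (0, 1] \subset {\mb C}^*$, put $g_\delta = \delta^{-r} \delta^* g$, and let $V_{\iota, \delta}$ be the gradient of $\re W_\iota$ with respect to $g_\delta$. We use two consequences of the standing hypotheses.
\begin{enumerate}
\item[(H1)] The $\gamma$-invariant K\"ahler metrics $g_\delta$ are complete, and their K\"ahler forms vanish on spheres (\cite[(X1), (X3)]{TX1}).
\item[(H2)] Outside a compact set $|V_{0, \delta}|$ has a positive lower bound, locally uniformly in $\delta$ (\cite[(P4)]{TX2}).
\end{enumerate}
A map $v(s, t)$ to $\tilde X$ is {\bf twisted} if $v(s, t + 2\pi) = \gamma v(s,t)$. We regard it as defined on a cylinder, and take norms over $0 \leq t \leq 2\pi$.

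Fix $p > 2$ and a small $\tau \in (0,1)$. A subscript $\tau$ on a Sobolev space denotes the weight $e^{\tau s}$. For $\zeta \in \{ \upsilon, \kappa\}$, the moduli space ${\mc M}_\iota(\zeta)$ of solutions with limit $\zeta_\iota$ at $z^*$ is the zero set of a Fredholm section ${\mc F}^\zeta_\iota$, which depends smoothly on $\iota$. Its domain is a Banach manifold ${\mc B}_\iota(\zeta)$ of triples ${\bm u} = (A, u, \phi)$: a connection with group $G = S^1 \times S^1$, a section of the associated $\tilde X$-bundle, and framings at the broad markings. Its components are the Witten equation, the vortex equation, and a gauge fixing condition on $A$. The index does not depend on $\zeta$ or $\iota$. If it is nonzero, the virtual cardinalities vanish by definition, so we assume that it is zero.

We need only the following features of the definition on a cylindrical end $C = [0, \infty) \times S^1$ at $z^*$ (see \cite[Section 2]{TX1} and \cite[Sections 2, 3]{TX3}). The connection smoothly determines a number $\delta = \delta_A \in (0, 1]$ and a function $h \in W^{2,p}_\tau(C, {\mathfrak g}^{\mb C})$, and the $(0,1)$-part of its connection form is $\bar\partial (h + imt/r)$. Let $u_\phi: C \to \tilde X$ represent $u$ in the trivialization given by $\phi$, and put
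\[
v = \delta^{-1} e^{h + imt/r} u_\phi .
\]
This map is twisted and gauge invariant. The asymptotic condition at $z^*$ is that $v - \zeta_\iota$ is of class $W^{1,p}$ in a chart. On $C$ the Witten and vortex components read
\begin{equation}\label{eqn31}
\partial_s v + J \partial_t v + V_{\iota, \delta, h}(v) \in L^p, \qquad * F_A + \nu \mu(u) \in L^p_\tau .
\end{equation}
Here $V_{\iota, \delta, h}$ is a $\gamma$-invariant vector field depending smoothly on $\iota$, $\delta$ and the value $h(s,t)$, with $V_{\iota, \delta, 0} = V_{\iota, \delta}$. The map $\mu$ is the moment map, and $\nu = O(e^{-s})$ is the ratio of the smooth and cylindrical area forms.

An $(\iota, \delta)$-{\bf soliton} is a twisted solution on the whole cylinder of
\begin{equation}\label{eqn32}
{\mc G}_{\iota, \delta}(\sigma) := \partial_s \sigma + J \partial_t \sigma + V_{\iota, \delta}(\sigma) = 0
\end{equation}
which converges uniformly to critical points as $s \to \pm\infty$. It is {\bf BPS} if it is independent of $t$. It is then a flow line $x(s)$ of $-V_{\iota, \delta}$ in $\tilde X_\gamma$, and since $W_\iota$ is holomorphic,
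\begin{equation}\label{eqn33}
\frac{d}{ds} W_\iota(x) = - |\dot x|^2 .
\end{equation}

\subsection{Compactness}

The following is \cite[Theorem 6.5]{TX1}, combined with the energy bound \cite[Theorem 4.4]{TX1}. As in \cite{TX3, TX4}, it is used with the perturbation varying in a compact family.

\begin{thm}[Tian--Xu]\label{thm31}
Let ${\bm u}_n \in {\mc M}_{\iota_n}(\zeta)$. After passing to a subsequence, $\iota_n \to \iota$, and there is a solution ${\bm u} = (A, u, \phi)$ for $W_\iota$ with the following properties.
\begin{enumerate}
\item In the norms of the Banach manifold, $(A_n, \phi_n) \to (A, \phi)$, and $u_n \to u$ outside $[S, \infty) \times S^1 \subset C$ for every $S$.
\item There is a chain of $k \geq 0$ nonconstant $(\iota, \delta_A)$-solitons $\sigma_1, \ldots, \sigma_k$ leading from the limit of $v$ to $\zeta_\iota$. There are shifts $0 = S_n^0 < S_n^1 < \cdots < S_n^k$, whose differences tend to infinity, such that $v_n(\cdot + S_n^j, \cdot) \to \sigma_j$ in $W^{1,p}_{\rm loc}$ for $j \geq 1$. Where $s$ has distance at least $S$ from all $S_n^j$, the maps $v_n$ are uniformly as close as we wish to the corresponding critical points, if $S$ and then $n$ are large.
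\end{enumerate}
\end{thm}

By Theorem \ref{thm12}, \eqref{eqn33} and the hypothesis of Theorem \ref{thm11}, only two cases occur.
\begin{enumerate}
\item[(a)] $k = 0$. Then ${\bm u}_n \to {\bm u}$ in the Banach manifold, by Lemma \ref{lemma42} below.
\item[(b)] $k = 1$, $\iota = 0$, $\zeta = \kappa$, and $\sigma_1$ is a flow line from $\upsilon$ to $\kappa$. Then ${\bm u} \in {\mc M}_0(\upsilon)$, because a flow line does not contribute to the curve class.
\end{enumerate}

\subsection{Orientations and the soliton number}\label{subsection33}

We recall the conventions which define the signs of the counts (\cite[Section 6]{TX3}, \cite[Subsection 6.4]{TX4}). Orient the unstable manifolds of $\upsilon_\iota$ and $\kappa_\iota$ continuously in $\iota$. This orients the linearizations $D_{\bm u}$ of ${\mc F}^\upsilon_\iota$ and ${\mc F}^\kappa_\iota$, continuously in $(\iota, {\bm u})$. As in Morse theory, it also orients the linearization $D_x$ of the flow equation along a path $x$ in $\tilde X_\gamma$ from $\upsilon$ to $\kappa$. These orientations are coherent in the sense of \cite{FH}: they are preserved by the linear gluing isomorphism $\det D_{\bm u} \otimes \det D_x \to \det D_{{\bm u} \# x}$ for a preglued configuration ${\bm u} \# x$. All Morse indices equal $\dim_{\mb C} \tilde X_\gamma$, so $D_x$ has index zero.

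Fix $\ell$ with $\re W_0(\kappa) < \ell < \re W_0(\upsilon)$. The open segment from $W_0(\kappa)$ to $W_0(\upsilon)$ contains no critical value. The unstable manifold $W^u$ of $\upsilon$ and the stable manifold $W^s$ of $\kappa$ meet the fibre of $W_0|_{\tilde X_\gamma}$ over $\ell + i \im W_0(\kappa)$ in vanishing spheres $\Delta_\upsilon$ and $\Delta_\kappa$. Their intersection points correspond to the flow lines from $\upsilon$ to $\kappa$ modulo translation.

At a transverse intersection, $\dot x$ spans the kernel of $D_x$ and $J \dot x$ spans its cokernel (see \eqref{eqn44}). One defines $\Sign(x)$ as the sign of $\dot x \otimes (J \dot x)^*$. Since $\det D_x$ is the determinant line of $TW^u \oplus TW^s \to T\tilde X_\gamma$, this is the local intersection number of the suitably oriented spheres. The number $\#{\mc N}(\upsilon, \kappa)$ is their total intersection number. Thus it equals $\sum_x \Sign(x)$ after any small change of Hermitian metric which makes them transverse.

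\subsection{Proof of Theorem \ref{thm11}}

Case (b) does not occur for $\zeta = \upsilon$, nor for $\iota \neq 0$. By homotopy invariance, $\chi({\mc F}^\upsilon_\iota)$ is independent of $\iota$, and $\chi({\mc F}^\kappa_\iota)$ is constant on each side of $0$. So we may shrink $[\iota_-, \iota_+]$ around $0$. In particular we assume that $\re W_0(\kappa_\iota) < \ell$ for all $\iota$. For a twisted map $\sigma$ and a configuration ${\bm u}$, define
\[
f(\sigma) = \frac{1}{2\pi} \int_0^{2\pi} \re W_0(\sigma(0, t))\, dt - \ell, \qquad f_T({\bm u}) = f\big(v(\cdot + 4T, \cdot)\big).
\]
Let ${\mc B}_\infty$ be the Banach manifold of triples $(\iota, {\bm u}, \sigma)$, where ${\bm u} \in {\mc B}_\iota(\upsilon)$ and $\sigma$ is a twisted $W^{1,p}$ map from $\upsilon_\iota$ to $\kappa_\iota$. The broken solutions form the zero set $Z_\infty \subset {\mc B}_\infty$ of
\[
{\mc P}(\iota, {\bm u}, \sigma) = \big( {\mc F}^\upsilon_\iota({\bm u}),\ {\mc G}_{\iota, \delta_A}(\sigma),\ f(\sigma) \big).
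\]

\begin{prop}\label{prop32}
${\mc P}$ is admissible, and $\chi({\mc P}) = (-1)^{\tilde W} \# {\mc N}(\upsilon, \kappa) \cdot \chi({\mc F}_0^\upsilon)$.
\end{prop}

The spaces ${\mc M}_0(\upsilon)$ and ${\mc M}_{\iota_\pm}(\kappa)$ are compact. So for large $T$ we have $f_T > 0$ on the first and $f_T < 0$ on the other two. Fix such a $T$. A sequence of zeroes of ${\mc F}^\kappa$ with $f_T \leq 0$ cannot fall under case (b), since its limit ${\bm u}$ has $f_T \leq 0$. Hence these zeroes form a compact set, and Lemma \ref{lemma21}(3) gives
\begin{equation}\label{eqn34}
\chi({\mc F}^\kappa_{\iota_+}) - \chi({\mc F}^\kappa_{\iota_-}) = - \chi({\mc F}^\kappa, f_T).
\end{equation}

\begin{prop}\label{prop33}
For large $T$, $\chi({\mc F}^\kappa, f_T) = \chi({\mc P})$.
\end{prop}

Theorem \ref{thm11} follows from \eqref{eqn34}, the two propositions, and Subsection \ref{subsection23}. \qed

\section{Solitons}\label{section4}

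\subsection{Estimates near a critical point}\label{subsection41}

Let $\zeta_\iota$ be a path of critical points. Locally in $\iota$, choose holomorphic coordinates $y \in {\mb C}^N$ on $\tilde X$ in which $\gamma$ acts linearly, and translate them so that $\zeta_\iota = 0$. Write
\begin{equation}\label{eqn41}
\partial_s v + J \partial_t v + V_{\iota, \delta, h}(v) = L v + q_h(v), \qquad L = \partial_s + J \partial_t + H,
\end{equation}
where $J$ is now constant and $H$ is the derivative of $V_{\iota, \delta}$ at $0$. We suppress the dependence of $L$ and $q_h$ on $(\iota, \delta)$. The function $q_0$ vanishes to second order at $0$. Hence, on compact sets of parameters,
\begin{equation}\label{eqn42}
|q_h(y)| + |\partial_{(\iota, \delta)} q_h(y)| \leq c (|h| + |y|^2), \quad |\partial_y q_h(y)| \leq c(|h| + |y|), \quad |\partial_h q_h(y)| \leq c.
\end{equation}

Let $H$ be the Hessian of $\re W_\iota$ with respect to $g_\delta$ at any point of $\tilde X_\gamma$. It is symmetric, commutes with $\gamma$, and anticommutes with $J$. So $HJ$ is symmetric, and every twisted loop $\xi$ in the tangent space satisfies
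\begin{equation}\label{eqn43}
\int_0^{2\pi} \langle H \xi, J \partial_t \xi \rangle\, dt = \frac{1}{2} \int_0^{2\pi} \partial_t \langle \xi, HJ \xi \rangle\, dt = 0.
\end{equation}

\begin{lemma}\label{lemma41}
On twisted maps from the whole cylinder to ${\mb C}^N$, the operator $L: W^{1,p} \to L^p$ is invertible.
\end{lemma}

\begin{proof}
It suffices to show that the self-adjoint operator $J \partial_t + H$ has no kernel (apply \cite[Lemma 2.4]{Salamon} in a unitary trivialization of the twisted bundle). By \eqref{eqn43}, an element of the kernel is constant. It is then tangent to $\tilde X_\gamma$ and annihilated by $H$, so it vanishes by the Morse condition.
\end{proof}

\begin{lemma}\label{lemma42}
Let $(\iota, \delta)$ range over a compact set and $h$ over a bounded subset of $W^{2,p}_\tau$. There are $\eta, \epsilon, c > 0$ with the following property. Suppose that $Lv + q_h(v) = 0$ and $|v| \leq \eta$ for $a - 1 \leq s \leq b+1$, where $a \geq 1$ unless $h = 0$. Then
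\[
\big\| e^{\epsilon \min(s-a,\, b-s)} v \big\|_{W^{1,p}([a, b] \times S^1)} \leq c.
\]
One of $a$, $b$ may be infinite.
\end{lemma}

\begin{proof}
Let $a, b$ be finite, let $\epsilon \leq \tau$, and denote the weight by $\psi$. Take a cut-off function $\beta$ supported in $[a-1, b+1]$, equal to $1$ on $[a,b]$, with $|\beta'| \leq 2$. Put $\xi = \beta \psi v$. Since $\psi \leq 1$ on the support of $\beta'$, \eqref{eqn42} gives
\[
|L \xi| \leq \eta |\beta'| + (\epsilon + c \eta) |\xi| + c \beta e^{\tau s} |h|.
\]
By Lemma \ref{lemma41}, $\| \xi \|_{W^{1,p}} \leq c \| L \xi \|_{L^p}$. For small $\epsilon$ and $\eta$ the middle term can be absorbed. The resulting bound is independent of $a$ and $b$, so it also holds in the infinite case.
\end{proof}

\subsection{Every soliton is BPS}

\begin{proof}[Proof of Theorem \ref{thm12}]
Let $\omega$ be the K\"ahler form of $g_\delta$. Since $W_\iota$ is holomorphic, $\langle V_{\iota, \delta}, J \partial_t \sigma \rangle = - \partial_t \im W_\iota(\sigma)$. Taking the inner product of \eqref{eqn32} with $J \partial_t \sigma$, we get
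\[
|\partial_t \sigma|^2 = \omega(\partial_s \sigma, \partial_t \sigma) + \partial_t \im W_\iota(\sigma).
\]
Integrate over ${\mb R} \times ({\mb R}/2\pi r {\mb Z})$, on which $\sigma$ is single-valued. The last term contributes zero on each circle. By Lemma \ref{lemma42}, $\sigma$ converges exponentially at both ends, so $\int \sigma^* \omega$ is the area of a sphere. This vanishes by (H1). Hence $\partial_t \sigma = 0$.
\end{proof}

\begin{lemma}\label{lemma43}
Let $\sigma(s,t) = x(s)$ be a soliton and $D_\sigma$ the linearization of \eqref{eqn32}. The inclusion of the $t$-independent sections identifies the kernel and cokernel of $D_x$ with those of $D_\sigma$.
\end{lemma}

\begin{proof}
The operator $D_\sigma$ and its formal adjoint are $\pm \nabla_s + J \partial_t + H(s)$, where $H(s)$ is the Hessian at $x(s)$. By Lemma \ref{lemma41} they are Fredholm, and the elements of their kernels decay exponentially. Let $\xi$ be such an element, and take the $L^2$ inner product of its equation with $J \partial_t \xi$. The term containing $H$ vanishes by \eqref{eqn43}. Since $J \partial_t$ is symmetric and commutes with $\nabla_s$, the term containing $\nabla_s$ is the integral of $\pm \frac12 \partial_s \langle \xi, J \partial_t \xi \rangle$, and also vanishes. Thus $\partial_t \xi = 0$. The $t$-independent twisted sections are the vector fields along $x$ tangent to $\tilde X_\gamma$, and on these the two operators are $D_x$ and its adjoint.
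\end{proof}

\begin{lemma}\label{lemma44}
For $\delta$ in a compact subset of $(0,1]$, the flow lines $x$ from $\upsilon$ to $\kappa$ with $f(x) = 0$ form a compact set. The same holds for a compact family of Hermitian metrics on $\tilde X_\gamma$ which agree with $g$ near the critical points and outside a compact set.
\end{lemma}

\begin{proof}
By \eqref{eqn33}, $\int |\dot x|^2 ds = W_0(\upsilon) - W_0(\kappa)$. By (H2), this bounds the length of the part of $x$ outside a fixed compact set. By completeness, all $x$ lie in one compact set. So they converge up to breaking, as in Morse theory. Breaking would require a critical value in the open segment from $W_0(\kappa)$ to $W_0(\upsilon)$, and there is none. The condition $f(x) = 0$ fixes the translation.
\end{proof}

\subsection{Proof of Proposition \ref{prop32}}\label{subsection43}

For $\lambda \in [0,1]$ and ${\bm u} \in {\mc B}_{\lambda \iota}(\upsilon)$, consider
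\[
(\iota, {\bm u}, \sigma) \mapsto \big( {\mc F}^\upsilon_{\lambda \iota}({\bm u}),\ {\mc G}_{\iota, (\delta_A)^\lambda}(\sigma),\ f(\sigma) \big).
\]
At every zero, $\iota = 0$ and $\sigma$ is a flow line. The zero set of this homotopy is compact, by Lemma \ref{lemma44} and the compactness of ${\mc M}_0(\upsilon)$. The linearization is a finite rank perturbation of $D_{\bm u} \oplus D_\sigma \oplus {\rm id}_{\mb R}$, which has index zero and is oriented, by Lemma \ref{lemma43}. At $\lambda = 1$ the section is ${\mc P}$, and at $\lambda = 0$ it is a product. Therefore ${\mc P}$ is admissible and
\[
\chi({\mc P}) = \chi({\mc F}_0^\upsilon)\, \chi({\mc G}, f), \qquad {\mc G} = ({\mc G}_{\iota, 1}).
\]
By Lemma \ref{lemma43}, the cokernels of $({\mc G}, f)$ are spanned by $t$-independent $\gamma$-invariant vector fields and the last factor ${\mb R}$. By Lemma \ref{lemma21}(2), we may therefore restrict to paths in $\tilde X_\gamma$, where ${\mc G}_\iota(x) = \dot x + V_\iota(x)$ and $V_\iota = \nabla \re W_\iota$.

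We may also assume that $\Delta_\upsilon$ and $\Delta_\kappa$ are transverse. Indeed, let $Y$ be a vector field tangent to the fibres of $W_0$, with compact support near $\Delta_\upsilon$ in $\{\re W_0 > \ell\}$. Replacing $V_0$ by $V_0 + Y$ fixes $\Delta_\kappa$, and can move $\Delta_\upsilon$ by any small isotopy. Moreover $V_0 + Y$ is the gradient of $\re W_0$ for a new Hermitian metric: keep $g$ on $\ker dW_0$, and declare $V_0 + Y$ to be orthogonal to this subspace with squared length $dW_0(V_0)$. Equation \eqref{eqn33} holds for all Hermitian metrics. So by Lemma \ref{lemma44}, interpolating between the two metrics does not change $\chi({\mc G}, f)$.

For every path $x$ from $\upsilon_\iota$ to $\kappa_\iota$ we have
\[
\int_{\mb R} d (\im W_\iota) \big( {\mc G}_\iota(x) \big)\, ds = \im \big[ W_\iota(\kappa_\iota) - W_\iota(\upsilon_\iota) \big].
\]
Differentiate at a zero $(0, x)$ of $({\mc G}, f)$. Along $x$ one has $d (\im W_0) = - \langle J \dot x, \cdot \rangle$, so
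\begin{equation}\label{eqn44}
\big\langle D{\mc G}(\xi, \dot\iota), J \dot x \big\rangle_{L^2} = \alpha \dot\iota,
\end{equation}
with $\alpha$ as in \eqref{eqn11}. In particular the image of $D_x$ is the orthogonal complement of $J \dot x$. Also $df(\dot x) = - |\dot x(0)|^2 \neq 0$. Define $K$ by $K \dot x = J \dot x$ and $K = 0$ on $\ker df$. Then $(D_x + K) \oplus {\rm id}_{\mb R}$ has sign $\Sign(x)$. This operator agrees with $D({\mc G}, f)$ on $\ker df \oplus 0$. On the quotients by this subspace and its image, with the bases $(\dot x, \partial_\iota)$ and $(J \dot x, 1)$, the two operators are
\[
\begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} 0 & \alpha / \| \dot x \|_{L^2}^2 \\ - |\dot x(0)|^2 & * \end{pmatrix}.
\]
The second determinant has the sign of $\alpha$. Thus every zero of $({\mc G}, f)$ is nondegenerate, with sign $(-1)^{\tilde W} \Sign(x)$. Summing gives $\chi({\mc G}, f) = (-1)^{\tilde W} \# {\mc N}(\upsilon, \kappa)$. \qed

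\section{Gluing Euler Numbers}\label{section5}

This section proves Proposition \ref{prop33}. The coordinates, $L$ and $q_h$ are those of Subsection \ref{subsection41} at $\upsilon_\iota$, with $\delta = \delta_A$.

\subsection{Linear weights}

Let $\rho(s) = 1 + |s|$. For $v$ and $\sigma$, and for the corresponding components of the sections, we replace the norms of $W^{1,p}$ and $L^p$ by $\| \rho\, \cdot \|_{W^{1,p}}$ and $\| \rho\, \cdot \|_{L^p}$. All other norms are unchanged.

\begin{lemma}\label{lemma51}
With these norms $L$ is still invertible, and the Euler numbers of ${\mc P}$ and $({\mc F}^\kappa, f_T)$ are unchanged.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma42}, the zeroes of each section decay at a uniform exponential rate. So the zero sets and their topologies are unchanged. Conjugation by $\rho$ changes each linearization by a compact operator. Indeed $\rho'/\rho \to 0$ at infinity, and the terms coupling $v$ and $\sigma$ to $\iota$ and $A$ are compact for either choice of norms, by exponential decay and Rellich's lemma. So the index is unchanged. The inclusion of the weighted spaces is injective on kernels and, by density, surjective on cokernels. Since the indices agree, it is bijective on both. This applies to $L$ as well. Now use Lemma \ref{lemma21}(2) with compactly supported obstructions.
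\end{proof}

From now on we use the weighted norms. We introduce a further variable $w$, a twisted map from the whole cylinder to ${\mb C}^N$ with $\rho w \in W^{1,p}$, and set
\[
{\mc F}_T^+(\iota, {\bm u}, w) = \big( {\mc F}_\iota^\kappa({\bm u}),\ L w,\ f_T({\bm u}) \big).
\]
Since $L$ is invertible, all zeroes have $w = 0$. With the canonical orientation of $L$,
\begin{equation}\label{eqn51}
\chi({\mc F}_T^+) = \chi({\mc F}^\kappa, f_T).
\end{equation}

\subsection{The rotation}

Since $Z_\infty$ is compact, there are $S > 0$ and a neighborhood ${\mc O} \subset {\mc B}_\infty$ of $Z_\infty$ on which the following hold. The maps $v|_{s \geq S}$ and $\sigma|_{s \leq -S}$ take values in the chart and have bounded weighted norms, $h$ is bounded in $W^{2,p}_\tau$, and $\delta$ and the values of $\sigma$ stay in compact sets. Write $\sigma_T(s,t) = \sigma(s - 4T, t)$. By the Sobolev inequality, for $T \geq S$ we have on ${\mc O}$
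\begin{equation}\label{eqn52}
\sup_{s \geq T} |v| + \sup_{s \leq 3T} |\sigma_T| \leq \frac{c}{T}.
\end{equation}

Choose a smooth function $\theta$ with $\theta(s) = 0$ for $s \leq 1$ and $\theta(s) = \pi/2$ for $s \geq 3$. Put $\theta_T(s) = \theta(s/T)$ and
\begin{equation}\label{eqn53}
\begin{pmatrix} v^\sharp \\ w \end{pmatrix} = R_T \begin{pmatrix} v \\ \sigma_T \end{pmatrix}, \qquad R_T = \begin{pmatrix} \cos \theta_T & \sin \theta_T \\ - \sin \theta_T & \cos \theta_T \end{pmatrix}.
\end{equation}
This means $(v^\sharp, w) = (v, \sigma_T)$ for $s \leq T$, and $(v^\sharp, w) = (\sigma_T, -v)$ for $s \geq 3T$. On the {\bf neck} $T \leq s \leq 3T$ the formula is read in the chart, which is possible for large $T$ by \eqref{eqn52}. Let ${\bm u}^\sharp \in {\mc B}_\iota(\kappa)$ be obtained from ${\bm u}$ by replacing $v$ with $v^\sharp$. The connection and the framings are unchanged, and hence so are $\delta$ and $h$.

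For large $T$, the map $\Phi_T(\iota, {\bm u}, \sigma) = (\iota, {\bm u}^\sharp, w)$ is a diffeomorphism from ${\mc O}$ onto an open subset of the domain of ${\mc F}_T^+$; its inverse is given by $R_T^{-1}$. It lifts to the bundles, by $R_T$ on the Witten and soliton components and by the identity on the others. Define
\[
{\mc P}_T = \Phi_T^* {\mc F}_T^+ .
\]
This is a section over ${\mc O}$ of the same bundle as ${\mc P}$.

\begin{lemma}\label{lemma52}
Near each point of $Z_\infty$, $\| {\mc P}_T - {\mc P} \|_{C^1} \leq c/T$.
\end{lemma}

\begin{proof}
We use charts of ${\mc B}_\infty$ in which $v|_{s \geq S}$ and $\sigma|_{s \leq -S}$ are represented by their coordinate expressions. The two sections have the same gauge fixing component, and $f_T({\bm u}^\sharp) = f(\sigma)$. Their vortex components differ by $\nu (\mu(u^\sharp) - \mu(u))$, which is supported in $s \geq T$. This term and its derivative are $O(e^{-(1-\tau) T})$ in $L^p_\tau$.

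The operator $L$ commutes with $R_T$ except for the derivative of $\theta_T$. So by \eqref{eqn41}, the Witten and soliton components of ${\mc P}_T - {\mc P}$, the latter shifted by $4T$, are
\[
\begin{array}{ll}
\big( 0,\ - q_0(\sigma_T) \big), & s \leq T, \\[1mm]
\theta_T' \cdot (\sigma_T, -v) + (\cos \theta_T, \sin \theta_T)\, q_h(v^\sharp) - \big( q_h(v),\ q_0(\sigma_T) \big), \quad & T \leq s \leq 3T, \\[1mm]
\big( - q_h(v),\ V_{\iota, \delta, h}(\sigma_T) - V_{\iota, \delta, 0}(\sigma_T) \big), & s \geq 3T.
\end{array}
\]
The first entry carries the weight $\rho(s)$ and the second the weight $\rho(s - 4T)$. On the neck both weights lie between $T$ and $4T$, so they may be interchanged there at the cost of a factor $4$. For $s \geq 3T$ the second weight is at most the first. By \eqref{eqn42}, there are three kinds of terms to estimate.
\begin{enumerate}
\item The term containing $\theta_T'$ is linear in $(v, \sigma)$. Its operator norm is $O(1/T)$, since $|\theta_T'| \leq c/T$.
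\item Some terms are bounded by $c|v|^2$ on $s \geq T$, or by $c|\sigma_T|^2$ on $s \leq 3T$. Estimate one factor by \eqref{eqn52} and the other by its weighted $L^p$ norm. The result is $O(1/T)$.
\item The remaining terms are bounded by $c|h|$ on $s \geq T$. Their weighted norms are $O(T e^{-\tau T})$.
\end{enumerate}
By \eqref{eqn42}, the same bounds hold for the derivatives in $\iota$ and $\delta$. Differentiating in $v$, $\sigma$ or $h$ either replaces one factor in (2) or (3) by its variation, or multiplies a term of type (3) by the variation. So these derivatives obey the same estimates.
\end{proof}

\begin{rem}
Without a weight, the terms in (2) would not be small uniformly on ${\mc O}$. With exponential weights, the two weights would not be comparable on the neck, and (1) would fail.
\end{rem}

\begin{lemma}\label{lemma54}
Let $U \subset {\mc O}$ be a neighborhood of $Z_\infty$. For large $T$, every zero of ${\mc F}_T^+$ lies in $\Phi_T(U)$.
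\end{lemma}

\begin{proof}
Let $T_n \to \infty$ and let $(\iota_n, {\bm u}_n, 0)$ be zeroes of ${\mc F}_{T_n}^+$. It suffices to show that a subsequence lies in $\Phi_{T_n}(U)$. Apply Theorem \ref{thm31}. Since $f_{T_n}({\bm u}_n) = 0$, no subsequence of the loops $v_n(4T_n, \cdot)$ converges uniformly to $\kappa_\iota$ or to $\upsilon$. Hence we are in case (b), and $S_n^1 - 4T_n$ is bounded. After passing to a subsequence and translating the limiting soliton $\sigma$, we may take $S_n^1 = 4T_n$. Then $f(\sigma) = 0$, so $y = (0, {\bm u}, \sigma)$ lies in $Z_\infty$.

There is $S'$ such that, for large $n$, the map $v_n$ is $\eta$-close to $\upsilon_{\iota_n}$ for $S' - 1 \leq s \leq 4T_n - S' + 1$, and $\eta$-close to $\kappa_{\iota_n}$ for $s \geq 4T_n + S' - 1$. Define
\[
v_n' = \cos \theta_{T_n} \cdot v_n, \qquad \sigma_n(s - 4T_n, t) = \sin \theta_{T_n}(s) \cdot v_n(s,t),
\]
with $v_n' = \upsilon_{\iota_n}$ for $s \geq 3T_n$ and $\sigma_n = \upsilon_{\iota_n}$ for $s \leq -3T_n$. Let ${\bm u}_n'$ be ${\bm u}_n$ with $v_n$ replaced by $v_n'$, and put $y_n = (\iota_n, {\bm u}_n', \sigma_n)$. Formula \eqref{eqn53} takes $y_n$ to $(\iota_n, {\bm u}_n, 0)$.

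We claim that $y_n \to y$ in ${\mc B}_\infty$. By Theorem \ref{thm31}, only the tails of $v_n'$ and $\sigma_n$ need attention. Apply Lemma \ref{lemma42} to $v_n$ on $[S', 4T_n - S']$ and on $[4T_n + S', \infty)$. For $0 \leq s \leq 3T_n$ we have $\min(s, 4T_n - s) \geq s/3$, and symmetrically from the other end of the neck. Hence the tails of $v_n'$ and $\sigma_n$ are bounded, uniformly in $n$, in $W^{1,p}$ with the weight $e^{\epsilon |s|/3}$. Since $\rho(s) e^{-\epsilon |s|/3} \to 0$ at infinity, convergence in $W^{1,p}_{\rm loc}$ implies convergence with the weight $\rho$. This proves the claim, so $y_n \in U$ for large $n$.
\end{proof}

\subsection{Orientations and the proof of Proposition \ref{prop33}}

The section ${\mc P}_T$ receives one orientation from ${\mc P}$ by continuity, and another from ${\mc F}_T^+$ through $\Phi_T$. We check that they agree near $Z_\infty$ for large $T$. Since $\Phi_T$ preserves $\iota$ and the last component of the sections, we may omit both. By Lemma \ref{lemma52} it is enough to compare the orientations at the centres $(0, {\bm u}, \sigma)$ of the finitely many balls in the proof of Lemma \ref{lemma22}.

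Let $D_\infty$ and $D_T$ be the linearizations of ${\mc P}$ and ${\mc P}_T$ at such a point. Choose a finite-dimensional space $\Lambda$ of compactly supported sections spanning the cokernel of $D_\infty$. Since $D_T \to D_\infty$ in norm, the first orientation is transported by the projection
\[
D_\infty^{-1}(\Lambda) \longrightarrow D_T^{-1}(\Lambda).
\]
For large $T$, the rotation takes the elements of $\Lambda$ to sections whose $w$-component vanishes. Since $L$ is invertible, the first row of $R_T$ then identifies $D_T^{-1}(\Lambda)$ with $D_{{\bm u}^\sharp}^{-1}(\Lambda)$. This row is the operation of patching two sections by cut-off functions, and ${\bm u}^\sharp$ is a pregluing of ${\bm u}$ and $\sigma$. So the composite $D_\infty^{-1}(\Lambda) \to D_{{\bm u}^\sharp}^{-1}(\Lambda)$ is patching followed by a small correction. This is the definition of the linear gluing isomorphism \cite{FH}, which preserves orientations by the convention of Subsection \ref{subsection33}. Thus the two orientations agree.

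By Lemma \ref{lemma52}, Lemma \ref{lemma22} provides a neighborhood $U \subset {\mc O}$ of $Z_\infty$ with $\chi({\mc P}_T|_U) = \chi({\mc P})$ for large $T$. By Lemma \ref{lemma54}, $\Phi_T(U)$ contains every zero of ${\mc F}_T^+$. Together with \eqref{eqn51} and Lemma \ref{lemma51}, this gives
\[
\chi({\mc F}^\kappa, f_T) = \chi({\mc F}_T^+) = \chi({\mc P}_T|_U) = \chi({\mc P}).
\]
Proposition \ref{prop33} follows, and with it Theorem \ref{thm11}. \qed

\end{document}
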